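\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\Th}{\Theta_2\mathrm{P}}
\newcommand{\De}{\Delta_2\mathrm{P}}
\newcommand{\Pitwo}{\Pi_2\mathrm{P}}
\newcommand{\PL}[1]{\mathrm{P}^{\mathrm{NP}[O(\log^{#1} n)]}}
\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\Lex}{\textsc{LexMaxSat}}
\newcommand{\Start}{\mathrm{Start}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Lit}{\mathrm{Lit}}
\newcommand{\Cmp}{\mathrm{Cmp}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Dbl}{\mathrm{Dbl}}
\newcommand{\val}{\mathrm{val}}
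\newcommand{\dproblem}[3]{\begin{center}\begin{tabular}{lp{0.76\textwidth}}
\textsl{Problem:}&#1\\ \textsl{Input:}&#2\\ \textsl{Question:}&#3
\end{tabular}\end{center}}

\title{Is There Anything between $\Th$ and $\Pitwo$\\ in Quantified Constraint Satisfaction?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constraint satisfaction over a fixed finite language is either tractable or $\NP$-complete. The quantified version, QCSP, is more varied: it is known to have complete problems for $\PP$, $\NP$, $\coNP$, $\DP$, $\Th$, $\Pitwo$ and $\PSPACE$. Zhuk asked whether every QCSP is either in $\Th$ or $\Pitwo$-hard. We construct a constraint language on $44$ elements whose QCSP is $\De$-complete. So the answer is negative, unless $\Th=\De$ or $\De=\Pitwo$. We then construct, for every $k\ge1$, a language whose QCSP is complete for $\PL{k}$. All these languages contain all constants. They express lexicographic maximisation, and they are designed so that the universal player can refute any sentence which uses them for a harder task.
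\end{abstract}

\section{Introduction}

Schaefer's theorem \cite{Sch78} and its extension to all finite domains by Bulatov \cite{Bul17} and Zhuk \cite{Zhu20} state that the constraint satisfaction problem over a fixed finite language $\Gamma$ is in $\PP$ or $\NP$-complete. No such classification is known for the quantified problem $\QCSP(\Gamma)$, in which variables may also be universally quantified. For a long time, all classified cases were in $\PP$, $\NP$-complete or $\PSPACE$-complete \cite{BBCJK09}. A conjecture of Chen \cite{Che12} implied that nothing else occurs for languages with all constants.

Zhuk and Martin \cite{ZM22} refuted this conjecture with a $\coNP$-complete QCSP. They also found QCSPs that are complete for $\DP$ and for $\Th$. Zhuk \cite{Zhu24} then proved that every QCSP is in $\Pitwo$ or $\PSPACE$-complete, and gave a $\Pitwo$-complete example. He considered it quite possible that these seven classes are the only ones. He singled out the interval between $\Th$ and $\Pitwo$ as the one place where further classes might be expected, and asked \cite[Question~5(1)]{Zhu24}:
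\begin{quote}
Is $\QCSP(\Gamma)$ either $\Pitwo$-hard or in $\Th$, for every finite constraint language $\Gamma$?
\end{quote}
There is an intuitive case for a positive answer. In the $\Th$-complete example the two players solve independent problems, whose outcomes are combined afterwards. In the $\Pitwo$-complete example one player has to respond to an arbitrary move of the other. It is not obvious that a constraint language can permit some interaction without permitting this much.

The best-known class in the interval is $\De=\PP^{\NP}$. Below it lie the classes $\PL{k}$, which start with $\Th$ for $k=1$. Castro and Seara \cite{CS92,CS96} characterised them in several ways and separated consecutive levels relative to an oracle. Complete problems for the level $k=2$ arise in model checking \cite{Sch03,SC13}.

Our starting point is the treatment of $\Th$ and $\De$ by Creignou, Pichler and Woltran \cite{CPW18}, which builds on Krentel \cite{Kre88}. There, both classes are captured by one task: find the lexicographically largest assignment to an ordered list of variables that extends to a model of a formula. A list of unrestricted length gives $\De$, and a list of logarithmic length gives $\Th$. The step from order to cardinality \cite[Lemma~4.1]{CPW18} is made by copying variables. The number of copies doubles with each position of the list, which is affordable because the list is logarithmic.

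We use the first part of this idea. Lexicographic maximisation supplies the intermediate kind of interaction. The universal player has exponentially many moves that matter, but they are linearly ordered, so that only the largest one has to be answered. A similar doubling appears in our construction, in the opposite direction. We \emph{force} a sentence to contain exponentially many copies of certain variables, and conclude that its list must be short.

The difficulty lies in the upper bounds, since an instance may combine constraints at will. For example, suppose that several comparisons can be attached to one formula. Then the one-bit comparisons $y\ge x$ and $\neg y\ge\neg x$ make the existential player copy the moves of her opponent, and we are back at $\Pitwo$. The language itself has to render such sentences false.

\smallskip\noindent
Our \textbf{main results} are the following.
\begin{itemize}
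\item \emph{A $\De$-complete QCSP.} In Section~\ref{sec:delta} we define a language $\Gamma_\infty$ on $44$ elements and prove that $\QCSP(\Gamma_\infty)$ is $\De$-complete. This answers Zhuk's question negatively, unless $\Th=\De$ or the polynomial hierarchy collapses to $\De$.
\item \emph{The whole polylogarithmic hierarchy.} In Section~\ref{sec:polylog} we define, for every $k\ge 1$, a language $\Gamma_k$ such that $\QCSP(\Gamma_k)$ is complete for $\PL{k}$.
\item \emph{Constants and prefixes.} The upper bounds hold for arbitrary quantifier prefixes and in the presence of all constants, which is the setting of Chen's conjecture. The lower bounds need only $\forall^*\exists^*$-sentences without constants.
\end{itemize}
The base problems for our reductions are recalled in Section~\ref{sec:lex}. Two devices are borrowed from the examples in \cite{ZM22,Zhu24}: domain values that switch a constraint off, and a computation on the universal variables that switches other constraints on.

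\section{Preliminaries}

\noindent\textbf{Quantified constraints.}
A \emph{constraint language} $\Gamma$ is a finite set of relations over a finite domain $A$. It \emph{contains all constants} if $\{a\}\in\Gamma$ for every $a\in A$. An application of such a relation is a \emph{constant constraint}.

\dproblem{$\QCSP(\Gamma)$}{A sentence $\Phi=Q_1v_1\cdots Q_nv_n\,\psi$, where $Q_i\in\{\forall,\exists\}$ and $\psi$ is a conjunction of constraints over $\Gamma$.}{Is $\Phi$ true over $A$?}

Allowing equality would change nothing: an atom $v=v'$, with $v'$ quantified after $v$, either makes $\Phi$ false or can be removed by substitution. A \emph{strategy} gives each existential variable a value that depends only on the universal variables quantified before it. It is \emph{winning} if it satisfies $\psi$ for all values of the universal variables. A sentence is true if and only if it has a winning strategy.

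\smallskip\noindent\textbf{Complexity classes.}
The class $\De$ consists of the problems decidable in polynomial time with an $\NP$ oracle. Allowing only $O(\log^k n)$ adaptive queries on inputs of length $n$ gives $\PL{k}$. Thus
\[
\Th=\PL{}\subseteq\PL{2}\subseteq\cdots\subseteq\De\subseteq\Pitwo .
\]
All reductions are polynomial-time many-one reductions, and all logarithms are binary. Bit vectors of equal length are compared lexicographically, with the most significant bit first.

\section{Base problems for $\De$ and $\PL{k}$}\label{sec:lex}

For $k\in\{1,2,\dots\}\cup\{\infty\}$ we consider the following problem.

\dproblem{$\Lex_k$}{A 3-CNF formula $\varphi$ and a list $x_1,\dots,x_\ell$ of distinct variables of $\varphi$, where $1\le\ell\le(\log|\varphi|)^k$. For $k=\infty$ there is no upper bound on $\ell$.}{Is $\varphi$ satisfiable, and is $b_\ell=1$ in the largest vector $(b_1,\dots,b_\ell)$ of values for the list that extends to a model of $\varphi$?}

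The next lemma is essentially due to Krentel \cite{Kre88}. The cases $k=1$ and $k=\infty$ are worked out in \cite[Theorem~3.2]{CPW18}. We include the argument to cover all $k$.

\begin{lem}\label{lem:lex}
$\Lex_\infty$ is $\De$-hard. For finite $k$, $\Lex_k$ is hard for $\PL{k}$.
\end{lem}

\begin{proof}
Take a polynomial-time machine with a SAT oracle, and an input of length $n$. After adding a clock and a query counter, we may assume that the machine halts in polynomial time and asks exactly $\ell-1$ queries, whatever answers it receives. Here $\ell$ is polynomial in $n$, or $O(\log^k n)$, respectively.

The Cook--Levin construction yields a 3-CNF formula $\varphi$ with variables $x_1,\dots,x_\ell$ and the following property. A vector $(b_1,\dots,b_\ell)$ extends to a model if and only if, in the run with answers $b_1,\dots,b_{\ell-1}$, all queries answered by $1$ are satisfiable and the output is $b_\ell$.

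The vector of correct answers, followed by the correct output, extends to a model. Any other such vector first differs from it at some answer. Up to this point the two runs agree, so the other vector has a $0$ where the correct answer is $1$. Hence the correct vector is the largest. For finite $k$, polynomial padding of $\varphi$ ensures $\ell\le(\log|\varphi|)^k$.
\end{proof}

\section{A $\De$-complete QCSP}\label{sec:delta}

The goal of this section is the following result.

\begin{thm}\label{thm:delta}
There is a constraint language $\Gamma_\infty$ on $44$ elements, containing all constants, such that $\QCSP(\Gamma_\infty)$ is $\De$-complete. Hardness holds even for $\forall^*\exists^*$-sentences without constant constraints.
\end{thm}

\paragraph{The language.}
The domain is the disjoint union of $I=\{0,1,\alpha,\beta\}$ and the $40$-element set
\[
S=\bigl\{(z,s,y,o,g,t)\in\{\alpha,\beta\}\times\{0,1\}^5 : g\le o\text{ and }t\le o\bigr\}.
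\]
We write $z(p),s(p),\dots$ for the entries of $p\in S$. Below, $p,q,r$ are \emph{node positions} and $x$ is an \emph{input position}. Each of the following relations requires that the values in its node positions lie in $S$, and that they agree in $z$ and in $s$. The further requirements, for $b,b_1,b_2,b_3\in\{0,1\}$, are these:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lp{0.7\textwidth}}
$\Start(p)$: & $o(p)=g(p)=t(p)=1$.\\
$\Acc(p)$: & If $g(p)=1$, then $s(p)=1$.\\
$\Cl_{b_1b_2b_3}(p,q,r)$: & $(y(p),y(q),y(r))\ne(b_1,b_2,b_3)$.\\
$\Lit_b(p,x,q)$: & (O) holds. If $g(p)=1$ and $x=b$, then $g(q)=1$.\\
$\Cmp(p,x,q)$: & (O) holds. If $t(p)=s(p)=1$ and $x\in\{0,1\}$, then either $y(q)>x$, or $y(q)=x$ and $t(q)=1$.
\end{tabular}
\end{center}
Condition (O) consists of two implications:
\[
o(p)=1\ \wedge\ x\in\{0,1\}\ \Rightarrow\ o(q)=1,
\qquad
o(p)=1\ \wedge\ x\in\{\alpha,\beta\}\ \Rightarrow\ z(p)=x .
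\]
The language $\Gamma_\infty$ consists of these relations and all constants.

Informally, the flag $g$ travels through a branching program that tests the assignment chosen by the universal player. If the program accepts, the switch $s$ is turned on. The existential player must then choose bits $y$ that satisfy the clauses and are lexicographically at least as large as this assignment. The flag $t$ records that the comparison is still tied. The flag $o$, the entry $z$ and the values $\alpha,\beta$ allow the universal player to punish sentences that do not have the intended shape.

\paragraph{Simple sentences.}
We begin with a normal form, stated so that it also applies in Section~\ref{sec:polylog}. Call a language \emph{split} if its domain is a disjoint union $I\cup S$ of nonempty sets and each relation other than the constants has one or more node positions and at most one input position, such that:
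\begin{itemize}
\item the values in node positions always lie in $S$, and
\item replacing the input value of a tuple by any element of $S$ gives another tuple of the relation.
\end{itemize}
Thus all elements of $S$ have the same effect as inputs, and they impose the weakest requirement. We denote this input by the \emph{blank} $\sqcup$. Clearly $\Gamma_\infty$ is split, and a $\Lit$- or $\Cmp$-constraint with blank input only demands agreement in $z$ and $s$.

In a \emph{simple sentence}, the existential variables, called \emph{nodes}, range over $S$. They occur only in node positions and in constant constraints with a value from $S$. The universal variables range over $I$ and occur only in input positions. An input position may also hold an element of $I$ or the blank. A simple sentence is \emph{connected} if its nodes form a connected graph, where two nodes are adjacent if they occur in a common constraint.

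\begin{lem}\label{lem:simple}
Given a sentence $\Phi$ over a fixed split language, one can in polynomial time either find that $\Phi$ is false, or compute connected simple sentences that are all true if and only if $\Phi$ is true.
\end{lem}

\begin{proof}
If a universal variable occurs in a node position or in a constant constraint, then $\Phi$ is false. Next, consider an existential variable that is constrained to a constant from $I$. If it occurs in a node position or is constrained to a different constant as well, then $\Phi$ is false. Otherwise we substitute the constant for it.

Every remaining existential variable is either forced into $S$ or occurs only in input positions, where a value from $S$ is best. So we let it range over $S$ and replace its occurrences in input positions by $\sqcup$. The universal variables may be restricted to $I$. Indeed, a strategy that wins against values from $I$ extends to the whole domain by treating each value from $S$ as a fixed element of $I$.

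Finally, we split the constraints according to the connected components of the nodes, keeping the order of the quantifiers. Different components share only universal variables, so their winning strategies can be combined.
\end{proof}

\paragraph{Walks.}
Let $C$ be a connected simple sentence over $\Gamma_\infty$. In any satisfying assignment, all nodes of $C$ have the same $z$ and the same $s$.

An \emph{edge} is a $\Lit$- or $\Cmp$-constraint on $(p,x,q)$ with $x\ne\sqcup$. It leads from $p$ to $q$ and \emph{reads} $x$. A \emph{source} is a node that occurs in a $\Start$-constraint or is constrained to a constant with $o=1$. A \emph{walk} is a possibly empty sequence of consecutive edges that begins at a source and reads only universal variables and the constants $0,1$. A universal variable is \emph{live} if some walk reads it. For distinct live variables $u,v$ we put
\[
u\prec v \quad\Longleftrightarrow\quad\text{some walk reads $u$ but does not read $v$.}
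\]
The live variables and the relation $\prec$ can be computed by graph reachability.

Let $h$ assign values from $I$ to the universal variables. A node is \emph{open under $h$} if it is the end of a walk whose inputs all have values in $\{0,1\}$ under $h$. We say that $h$ \emph{announces} $\gamma\in\{\alpha,\beta\}$ if the input of some edge leaving an open node has the value $\gamma$. Both notions depend only on the values of the live variables. By (O), every satisfying assignment extending $h$ has $o=1$ at all open nodes. Hence its $z$ equals every announced value.

Call $C$ \emph{regular} if it has no live variable, or if the following three conditions hold:
\begin{enumerate}
\item[(R1)] Every live variable is quantified before every node.
\item[(R2)] There is no constant constraint.
\item[(R3)] There are no $u,v$ with both $u\prec v$ and $v\prec u$.
\end{enumerate}

\begin{lem}\label{lem:regular}
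If $C$ is true, then $C$ is regular. If $C$ is regular, then $\prec$ is a linear order on the live variables, and whenever $u\prec v$, every walk that reads $v$ reads $u$ before its first occurrence of $v$.
\end{lem}

\begin{proof}
Fix a winning strategy and a live variable $x$. For $\gamma\in\{\alpha,\beta\}$, let $h_\gamma$ assign $\gamma$ to $x$ and $0$ to all other universal variables. Following a walk up to its first occurrence of $x$, we see that $h_\gamma$ announces $\gamma$. So every node receives different values against $h_\alpha$ and $h_\beta$, although these differ only at $x$. This proves (R1) and (R2). If $u\prec v$ and $v\prec u$, assign $\alpha$ to $u$, $\beta$ to $v$, and $0$ to the rest. This announces both $\alpha$ and $\beta$, which is impossible. So (R3) holds.

Now assume (R3). Given distinct live variables $u,v$, cut a walk that reads $u$ after its first edge reading $u$ or $v$. The result shows that $u\prec v$ or $v\prec u$. Let $u\prec v$. If some walk read $v$ with no earlier $u$, cutting it there would give $v\prec u$. This proves the last assertion. Finally, let $u\prec v\prec w$. A walk that reads $v$ but not $w$ also reads $u$, so $u\prec w$.
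\end{proof}

\paragraph{Evaluating regular sentences.}
Let $a$ be a Boolean assignment to the live variables. It is \emph{accepted} if there is a walk of $\Lit$-edges that ends at a node with an $\Acc$-constraint and on which the input of every $\Lit_b$-edge has the value $b$ under $a$. A \emph{model} of $C$ is a Boolean assignment $y$ to the nodes that satisfies the clauses expressed by the $\Cl$-constraints.

A \emph{comparison walk} is a walk of $\Cmp$-edges. If such a walk $W$ visits $p_0,\dots,p_j$ and reads $x_1,\dots,x_j$, we write
\[
a(W)=(a(x_1),\dots,a(x_j)),\qquad y(W)=(y(p_1),\dots,y(p_j)),
\]
where constants evaluate to themselves. We say that $y$ \emph{dominates} $a$ if $y(W)\ge a(W)$ for all comparison walks $W$. This can be tested in polynomial time: compute the nodes reached by comparison walks with $y(W)=a(W)$, and check that no $\Cmp$-edge leads from such a node to a node $q$ with $y(q)=0$ while its input has the value $1$.

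\begin{lem}\label{lem:eval}
Let $C$ be regular. If $C$ has no live variable, then $C$ is true if and only if its constraints are satisfiable with all universal variables set to $0$. If $C$ has a live variable, then $C$ is true if and only if the following conditions hold:
\begin{enumerate}
\item[\rm(T1)] No assignment announces both $\alpha$ and $\beta$.
\item[\rm(T2)] $C$ has a model.
\item[\rm(T3)] Every accepted assignment is dominated by some model.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that there is no live variable, so that openness does not depend on $h$. The stated condition is clearly necessary. Conversely, take a satisfying assignment and reset $o,g,t$ to $0$ at all nodes that are not open. Sources are open, and all other nodes constrained to a constant already have $o=g=t=0$. So the $\Start$-constraints and the constant constraints still hold, and so do the $\Acc$- and $\Cl$-constraints. An edge leaving a node that is not open is now satisfied for every input. An edge leaving an open node reads a constant. If this constant is Boolean, both ends are open and have not changed. If it is $\alpha$ or $\beta$, the edge imposes nothing on the flags of its head. We have thus obtained a constant winning strategy.

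Now let $C$ have a live variable. By (R2), all sources are $\Start$-nodes. Assume that $C$ is true. Then (T1) and (T2) are clear. Let $a$ be accepted, and take a satisfying assignment extending $a$. It has $g=1$ along an accepting walk, and therefore $s=1$. Along a comparison walk $W$, the flag $t$ stays $1$ as long as $y(W)$ and $a(W)$ agree. At the first difference, $y(W)$ must have the larger bit. This proves (T3).

Conversely, assume (T1)--(T3). By (R1), the nodes may depend on all live variables. Given their values $h$, obtain $a$ from $h$ by replacing $\alpha$ and $\beta$ by $0$. If $a$ is accepted, put $s=1$ and choose a model $y$ that dominates $a$. Otherwise put $s=0$ and choose any model $y$. Let $z$ be the announced value, or $\alpha$ if there is none. Define the flags as follows:
\begin{itemize}
\item $o(p)=1$ if and only if $p$ is open under $h$;
\item $g(p)=1$ if and only if $p$ ends a walk of $\Lit$-edges on which the input of every $\Lit_b$-edge has the value $b$ under $h$;
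\item $t(p)=1$ if and only if $p$ ends a comparison walk $W$ with $h(W)=y(W)$.
\end{itemize}
Then $g,t\le o$. An edge reading a universal variable that is not live leaves a node with $o=g=t=0$, so it is satisfied for every input. Condition (O) and the $\Start$-, $\Cl$- and $\Lit$-constraints hold by construction. If an $\Acc$-node has $g=1$, the witnessing walk also accepts $a$, so $s=1$.

It remains to consider $\Cmp(p,x,q)$ where $t(p)=s=1$ and $x$ has a Boolean value. Append this edge to a walk witnessing $t(p)=1$. On the resulting walk, $a$ agrees with $h$. By domination, $y(q)$ is at least the value of $x$. If the two are equal, then $t(q)=1$ by definition.
\end{proof}

Condition (T3) still has the form $\forall\exists$. The linear order reduces it to a single assignment. Call a universal variable \emph{compared} if some comparison walk reads it. In a regular sentence, the compared variables form an initial segment $u_1\prec\dots\prec u_m$ of $\prec$, by Lemma~\ref{lem:regular}. Put
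\[
\val(a)=\sum_{j=1}^m a(u_j)\,2^{m-j}.
\]

\begin{lem}\label{lem:mono}
Let $C$ be regular and $\val(a)\le\val(a')$. Then every model that dominates $a'$ also dominates $a$.
\end{lem}

\begin{proof}
Let $W$ be a comparison walk with $a(W)\ne a'(W)$, and let $u_j$ be the variable read at the first position where the two vectors differ. By Lemma~\ref{lem:regular}, all of $u_1,\dots,u_{j-1}$ are read before this position, so $a$ and $a'$ agree on them. Since $\val(a)\le\val(a')$, it follows that $a(u_j)<a'(u_j)$. Hence $a(W)\le a'(W)$ for all comparison walks $W$.
\end{proof}

We can now give the algorithm, counting queries for later use. It handles all components at once by maximising a sum, in the manner of the usual census argument for parallel queries (cf.\ \cite{BH91}).

\begin{prop}\label{prop:alg}
Given connected simple sentences over $\Gamma_\infty$ of total size $n$, one can decide whether all of them are true in polynomial time with $O(m+\log n)$ queries to an $\NP$ oracle. Here $m$ is the largest number of compared variables in any of the sentences that contains an $\Acc$-constraint, and $m=0$ if there is no such sentence.
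\end{prop}

\begin{proof}
Reject if some sentence is not regular. This is correct by Lemma~\ref{lem:regular} and needs no query. Let $C_1,\dots,C_d$ be the sentences with a live variable. Use one query to find out whether one of them violates (T1), and reject if so.

For a Boolean assignment $a_i$ to the live variables of $C_i$, let $w_i(a_i)=1+\val(a_i)$ if $a_i$ is accepted, and $w_i(a_i)=0$ otherwise. Let $K$ be the maximum of $\sum_i w_i(a_i)$, where the $a_i$ are chosen independently of each other. Since $K\le d\,2^m$, binary search finds $K$ with $O(m+\log n)$ queries. A last query asks whether all of the following exist:
\begin{itemize}
\item assignments $a_1,\dots,a_d$ with $\sum_i w_i(a_i)=K$;
\item for each $i$, a model of $C_i$, which must dominate $a_i$ if $a_i$ is accepted;
\item for each sentence without live variables, a satisfying assignment in which all universal variables are $0$.
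\end{itemize}
The sum equals $K$ exactly if every $a_i$ maximises $w_i$. In that case, either $C_i$ has no accepted assignment, or $a_i$ is an accepted assignment of largest value. By Lemmas~\ref{lem:eval} and~\ref{lem:mono}, the last query has a positive answer if and only if all sentences are true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
\emph{Membership} follows from Lemma~\ref{lem:simple} and Proposition~\ref{prop:alg}, since $m\le n$.

For \emph{hardness} we reduce from $\Lex_\infty$. Let $\varphi$ have $M$ clauses and the variables $x_1,\dots,x_N$, of which the first $\ell$ form the given list. The sentence $\Phi_\varphi$ quantifies $x_1,\dots,x_N$ universally, and then $p_0,\dots,p_N,q_1,\dots,q_{N+M}$ existentially. Writing $q_0$ for $p_0$, its constraints are:
\begin{enumerate}
\item $\Start(p_0)$ and $\Acc(q_{N+M})$.
\item $\Lit_0(q_{j-1},x_j,q_j)$ and $\Lit_1(q_{j-1},x_j,q_j)$ for $1\le j\le N$.
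\item $\Lit_b(q_{N+i-1},x_j,q_{N+i})$ whenever setting $x_j=b$ satisfies the $i$-th clause of $\varphi$.
\item $\Cmp(p_{j-1},x_j,p_j)$ for $1\le j\le\ell$.
\item One $\Cl$-constraint for each clause of $\varphi\wedge x_\ell$, with $p_j$ in the place of $x_j$. Short clauses are filled up by repeating a literal.
\item The tautologies $\Cl_{010}(p_0,p_0,p_j)$ for $1\le j\le N$, which make the sentence connected.
\end{enumerate}
By the proof of Lemma~\ref{lem:simple}, we may read $\Phi_\varphi$ as a simple sentence. Every walk reads $x_1,x_2,\dots$ in this order until it ends or has read all $N$ variables. Hence $\Phi_\varphi$ is regular. Moreover, an assignment can only announce the value of its first non-Boolean variable, so (T1) holds.

The accepted assignments are the models of $\varphi$. The models of $\Phi_\varphi$, restricted to $p_1,\dots,p_N$, are the models of $\varphi\wedge x_\ell$. A model $y$ dominates $a$ if and only if $(y(p_1),\dots,y(p_\ell))\ge(a(x_1),\dots,a(x_\ell))$. By Lemma~\ref{lem:eval}, $\Phi_\varphi$ is therefore true if and only if $\varphi\wedge x_\ell$ is satisfiable and has the same largest vector on the list as $\varphi$. This says exactly that the given instance is positive. We conclude by Lemma~\ref{lem:lex}.
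\end{proof}

\begin{cor}
If $\Th\ne\De$ and $\De\ne\Pitwo$, then $\QCSP(\Gamma_\infty)$ is neither in $\Th$ nor $\Pitwo$-hard.
\end{cor}

\section{QCSPs with polylogarithmically many queries}\label{sec:polylog}

By Proposition~\ref{prop:alg}, the number of queries is governed by the number of compared variables. We now extend the language so that, in a true sentence, a comparison can only be switched on if this number is small.

\begin{thm}\label{thm:polylog}
For every $k\ge1$ there is a constraint language $\Gamma_k$ on $8+80\cdot5^k$ elements, containing all constants, such that $\QCSP(\Gamma_k)$ is complete for $\PL{k}$. Hardness holds even for $\forall^*\exists^*$-sentences without constant constraints.
\end{thm}

\paragraph{The language.}
The domain is the disjoint union of
\[
I_k=I\times\{0,1\}\qquad\text{and}\qquad
S_k=S\times\{0,1\}\times\bigl(\{\bot\}\cup\{0,1\}^2\bigr)^k .
\]
In both sets, the first coordinate is the \emph{base value}. The second coordinate of an element of $I_k$ is its \emph{mark}. An element $v\in S_k$ has a bit $e(v)$ and $k$ \emph{registers}. Register $i$ is either $\bot$ or \emph{defined}, and in the latter case we write it as $(c_i(v),\pi_i(v))$. For an input $w$, we say that its register $0$ is defined if $w\in I_k$, and we then write $c_0(w)$ for its mark.

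Each of the following relations requires that the values in its node positions lie in $S_k$, and that they agree in $z$, $s$ and $e$. An input from $S_k$ acts as a blank.
\begin{itemize}
\item $\Start$, $\Cl_{b_1b_2b_3}$ and $\Lit_b$ impose their former requirements on the base values.
\item $\Cmp(p,x,q)$ imposes its former requirements on the base values. In addition, if $x\in I_k$ has mark $1$, then $e(p)=1$.
\item $\Acc_k(p,r)$ has two node positions and replaces $\Acc$. If register $k$ of $r$ is defined, it requires
\[
\text{(A1)}\quad e(r)=c_k(r),\qquad\qquad
\text{(A2)}\quad c_k(r)=0\ \wedge\ g(p)=1\ \Rightarrow\ s(p)=1 .
\]
\item $\Zero_i(v)$, for $1\le i\le k$, requires that register $i$ of $v$ is defined and that $c_i(v)=0$.
\item $\Dbl_i(v,u,u',w)$, for $1\le i\le k$, has the node positions $v,u,u'$. The position $w$ is an input position if $i=1$ and a node position otherwise. If register $i$ of $u$ and $u'$ and register $i-1$ of $w$ are defined, then register $i$ of $v$ must be defined, and
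\[
\begin{aligned}
c_i(u')&=c_i(u), &\qquad c_i(v)&=c_i(u)\vee c_{i-1}(w),\\
\pi_i(u)&=\pi_i(v), & \pi_i(u')&=\pi_i(v)\oplus c_{i-1}(w).
\end{aligned}
\]
\end{itemize}
The language $\Gamma_k$ consists of these relations and all constants. It is split, so Lemma~\ref{lem:simple} applies.

Informally, $c_i(v)$ tells whether some variable collected below $v$ is marked, and the bit $e$ makes sure that all compared variables are collected. Each $\Dbl$-constraint collects more variables, at the price of two copies $u,u'$ of what was collected before. The entries $\pi_i$ prevent these copies from being shared.

\paragraph{Separating the two parts.}
Let $C$ be a connected simple sentence over $\Gamma_k$. Its \emph{counting part} $C^{\#}$ has the same quantifier prefix, but keeps only the marks, the bits $e$ and the registers, together with all requirements that concern these alone. In particular it keeps (A1) and the corresponding coordinates of the constant constraints, and it drops (A2). An assignment $\mu$ of marks to the universal variables is a \emph{marking}.

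We write $(v,i)$ for register $i$ of $v$. The \emph{derivable} registers are generated by three rules:
\begin{itemize}
\item $(w,0)$ is derivable if $w$ is a universal variable or an element of $I_k$.
\item $(v,i)$ is derivable if $C$ contains $\Zero_i(v)$, or constrains $v$ to a constant whose register $i$ is defined.
\item $(v,i)$ is derivable if $C$ contains some $\Dbl_i(v,u,u',w)$ such that $(u,i)$, $(u',i)$ and $(w,i-1)$ are derivable.
\end{itemize}
Apply these rules exhaustively, and remember for each register the application that derives it first. Evaluating the equations for $c_i(v)$ along these applications gives a function $c^*_{v,i}(\mu)$ of the marking. In every assignment that extends $\mu$ and satisfies $C^\#$, each derivable register $(v,i)$ is defined and has $c_i(v)=c^*_{v,i}(\mu)$.

The function $c^*_{v,i}$ is either the constant $1$, or the disjunction of the marks of a possibly empty set $X(v,i)$ of universal variables. In the second case we call $(v,i)$ \emph{proper}. A constraint $\Acc_k(p,r)$ is \emph{effective} if $(r,k)$ is derivable and proper. All these notions are computable in polynomial time.

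The \emph{base part} $C^\flat$ keeps only the base values. In it, every effective $\Acc_k(p,r)$ contributes $\Acc(p)$. Apart from this, the constraints $\Acc_k$, $\Zero_i$ and $\Dbl_i$ only contribute agreement of their nodes in $z$ and $s$, which we express by $\Lit_0$-constraints with blank input. Thus $C^\flat$ is a connected simple sentence over $\Gamma_\infty$.

\begin{lem}\label{lem:count}
Deciding whether $C^\#$ is true is in $\coNP$. If $C^\#$ is true, it has a winning strategy in which exactly the derivable registers are defined.
\end{lem}

\begin{proof}
We transform an arbitrary winning strategy into a canonical one. First, set all registers that are not derivable to $\bot$. This does not change any node that is constrained to a constant. Every $\Dbl$-constraint with a premise that is not derivable becomes vacuous, and so does every instance of (A1) whose register is not derivable. The other requirements are unaffected. So the strategy is still winning, and its $c$-entries are the functions $c^*_{v,i}$.

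The common bit $e$ is determined if $C$ contains a constant constraint, or some $\Acc_k(p,r)$ with $(r,k)$ derivable. Otherwise we may set $e=1$.

The $\pi$-entries are subject only to constant constraints and to equations that prescribe the sum modulo $2$ of two entries as a known function of $\mu$. Group the registers into the classes connected by these equations. If a class contains an entry fixed by a constant, all its entries are determined along a spanning tree. In any other class, take the register whose node is quantified first, and add its $\pi$-function modulo $2$ to every entry of the class. This preserves the equations and introduces no dependence on later variables. The chosen entry becomes $0$, and again all others are determined along a spanning tree.

These prescriptions define an assignment $\sigma(\mu)$, computable in polynomial time from $C$ and $\mu$, whether or not $C^\#$ is true. (If several constraints determine an entry, we use the first.) We have shown that $C^\#$ is true if and only if $\sigma$ is a winning strategy. A failure of $\sigma$ has a short witness. It is either a marking for which $\sigma$ violates a constraint, or two markings that agree before some node and give it different values.
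\end{proof}

\begin{lem}\label{lem:parts}
$C$ is true if and only if both $C^\#$ and $C^\flat$ are true.
\end{lem}

\begin{proof}
Take a winning strategy for $C$. Fixing the base values of all universal variables to $0$ gives a winning strategy for $C^\#$. If instead we fix all their marks to $0$, then $c_k(r)=0$ for every effective $\Acc_k(p,r)$. So (A2) yields $\Acc(p)$, and we obtain a winning strategy for $C^\flat$.

Conversely, combine a winning strategy for $C^\flat$ with the strategy for $C^\#$ from Lemma~\ref{lem:count}. Only (A2) needs to be checked. If register $k$ of $r$ is defined and $c_k(r)=0$, then $(r,k)$ is derivable and proper. Hence $C^\flat$ contains $\Acc(p)$, and (A2) follows.
\end{proof}

The next lemma shows that the doubling cannot be avoided, however the constraints are arranged.

\begin{lem}\label{lem:double}
Let $C$ have at most $n$ nodes, where $n\ge2$. If $C^\#$ is true and $C$ contains an effective $\Acc_k$-constraint, then at most $(\log n)^k$ universal variables occur in $\Cmp$-constraints of $C$.
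\end{lem}

\begin{proof}
Fix the strategy from Lemma~\ref{lem:count}, so that the entries of the derivable registers are functions of the marking. Let $\Acc_k(p,r)$ be effective, and let the universal variable $x$ occur in a $\Cmp$-constraint. If only $x$ is marked, then $e=1$, and so $c_k(r)=1$ by (A1). Hence $x\in X(r,k)$. It therefore suffices to prove that
\[
|X(v,i)|\le(\log n)^i\qquad\text{for every proper register }(v,i).
\]
We use induction on $i$. The case $i=0$ is clear. Let $i\ge1$ and $B=(\log n)^{i-1}$. For each proper $(v,i)$ we construct a set $F(v)$ of Boolean functions of the marking, such that:
\begin{enumerate}
\item[(a)] every member of $F(v)$ has the form $\pi_i(v)\oplus\pi_i(v')$ for some node $v'$;
\item[(b)] every member of $F(v)$ depends only on the marks in $X(v,i)$;
\item[(c)] $|F(v)|\ge2^{|X(v,i)|/B}$.
\end{enumerate}
By (a) we have $|F(v)|\le n$. Then (c) gives $|X(v,i)|\le B\log n$, as required.

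We follow the order in which the registers were derived. If $(v,i)$ was derived from $\Zero_i$ or from a constant, then $X(v,i)=\emptyset$ and we take $F(v)=\{0\}$. Otherwise it was derived from some $\Dbl_i(v,u,u',w)$. Since $(v,i)$ is proper, so are $(u,i)$ and $(w,i-1)$. Since the strategy is winning, $c^*_{u',i}=c^*_{u,i}$. Hence $(u',i)$ is proper as well, and
\[
X(u',i)=X(u,i),\qquad X(v,i)=X(u,i)\cup X(w,i-1),\qquad |X(w,i-1)|\le B .
\]
Put
\[
F(v)=F(u)\ \cup\ \{\,c^*_{w,i-1}\oplus f : f\in F(u')\,\}.
\]
The two equations for $\pi_i$ give (a), and (b) is immediate. If $X(w,i-1)\subseteq X(u,i)$, then (c) is inherited from $F(u)$. Otherwise, choose $x\in X(w,i-1)\setminus X(u,i)$. The function $c^*_{w,i-1}$ depends on the mark of $x$, whereas by (b) no member of $F(u)$ or $F(u')$ does. So the two sets whose union is $F(v)$ are disjoint, and
\[
|F(v)|=|F(u)|+|F(u')|\ge 2^{1+|X(u,i)|/B}\ge2^{|X(v,i)|/B}.\qedhere
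\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
For \emph{membership}, take a sentence of size $n$ and apply Lemma~\ref{lem:simple}. By Lemma~\ref{lem:count}, one query tells us whether some component has a false counting part. If so, we reject. Otherwise, by Lemma~\ref{lem:parts}, it remains to evaluate the base parts. By Lemma~\ref{lem:double}, every base part with an $\Acc$-constraint has at most $(\log n)^k$ compared variables. So Proposition~\ref{prop:alg} completes the task with $O(\log^k n)$ queries.

For \emph{hardness} we reduce from $\Lex_k$. Given $\varphi$ and $x_1,\dots,x_\ell$, let $L=\lceil\log|\varphi|\rceil$, so that $\ell\le L^k$. We add to the sentence $\Phi_\varphi$ from Theorem~\ref{thm:delta} a family of trees that collect the list.

The \emph{objects of level $0$} are $x_1,\dots,x_\ell$. For $i=1,\dots,k$, divide the objects of level $i-1$ into at most $L^{k-i}$ nonempty groups, each with at most $L$ members. For each group $w_1,\dots,w_j$, introduce new nodes $v_\tau$, one for every bit string $\tau$ of length at most $j$, with the constraints
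\[
\Zero_i(v_\tau)\quad\text{if }|\tau|=j,\qquad\qquad
\Dbl_i(v_\tau,v_{\tau0},v_{\tau1},w_{|\tau|+1})\quad\text{if }|\tau|<j .
\]
The roots of these trees are the \emph{objects of level $i$}. There is a single object $r$ of level $k$. We replace $\Acc(q_{N+M})$ by $\Acc_k(q_{N+M},r)$ and quantify the new nodes existentially at the end of the prefix. There are at most $kL^{k-1}$ trees, each with fewer than $2^{L+1}\le4|\varphi|$ nodes. So the resulting connected sentence $C$ is computable in polynomial time.

The counting part $C^\#$ is true. Indeed, in a tree of level $i$ we put
\[
c_i(v_\tau)=\bigvee_{|\tau|<\lambda\le j}c_{i-1}(w_\lambda),\qquad
\pi_i(v_\tau)=\bigoplus_{\lambda\le|\tau|,\ \tau_\lambda=1}c_{i-1}(w_\lambda),
\]
and we set all other registers to $\bot$. This satisfies the $\Zero$- and $\Dbl$-constraints, and $c_k(r)$ is the disjunction of the marks of $x_1,\dots,x_\ell$. Putting $e=c_k(r)$ satisfies (A1) and the additional requirement of the $\Cmp$-constraints.

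The register $(r,k)$ is derivable and proper. Hence $C^\flat$ is $\Phi_\varphi$ together with extra nodes that only have to agree with the others in $z$ and $s$. By Lemma~\ref{lem:parts}, $C$ is true if and only if $\Phi_\varphi$ is true, that is, if and only if the given instance is positive. We conclude by Lemma~\ref{lem:lex}.
\end{proof}

\begin{cor}
For $j<k$, the problems $\QCSP(\Gamma_j)$ and $\QCSP(\Gamma_k)$ are polynomial-time many-one equivalent if and only if $\PL{j}=\PL{k}$. So unless this hierarchy has only finitely many distinct levels, languages with all constants give infinitely many inequivalent QCSPs between $\Th$ and $\De$.
\end{cor}

\section{Conclusion}

\begin{table}[ht]
\caption{Complete QCSPs from $\coNP$ to $\Pitwo$.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
class & domain size & reference\\
\hline
$\coNP$ & $3$ & \cite{ZM22}\\
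$\DP$ & $4$ & \cite{ZM22}\\
$\Th$ & $10$ & \cite{ZM22}\\
$\PL{k}$, $k\ge2$ & $8+80\cdot5^k$ & Theorem~\ref{thm:polylog}\\
$\De$ & $44$ & Theorem~\ref{thm:delta}\\
$\Pitwo$ & $6$ & \cite{Zhu24}\\
\hline
\end{tabular}
\end{center}
\end{table}

We have shown that quantified constraint satisfaction realises $\De$ and every level of the polylogarithmic query hierarchy below it. Table~\ref{tab} places these results among the earlier ones. The completeness theorems are unconditional. That the classes in the table are distinct is an assumption, as it is for the classes known before. Any classification of QCSPs, even for languages with all constants, has to account for all of them.

Two questions suggest themselves. We have not tried to minimise the domains. On three elements with all constants, only $\PP$, $\NP$, $\coNP$ and $\PSPACE$ occur \cite{ZM22}, and it would be interesting to know the smallest domain that admits a $\De$-complete QCSP. Moreover, our algorithms depend on a linear order on the relevant moves of the universal player. One may ask whether other orders can be enforced in the same way, and whether they lead to natural classes between $\De$ and $\Pitwo$.

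\end{document}
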